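\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\m{\mathbb}
\def\Proof{\noindent{\bf Proof:} }
\def\Qed{\hfill$\square$\bigskip}

\begin{document}
\title{Canonical maps of fibrations with large geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a variety of any dimension, fibred over a curve with fibre $F$ of general type and bounded volume. We prove that if $p_g(X)$ is large, then the image of $H^0(K_X)\to H^0(K_F)$ contains all the canonical forms of a non-zero rational sub-Hodge structure of the transcendental cohomology of $F$. In particular the map is onto when this cohomology is simple. The proof rests on a new inequality for integral variations of Hodge structure of any weight: in a bounded family, the degree of the Hodge bundle of a simple variation is bounded linearly by its smallest slope and the genus of the base. We also prove Rito's conjecture on a surface with $K^2=9\chi$.
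\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety and let $\phi_X$ be its canonical map. Since Beauville's paper \cite{Be}, a basic problem has been to understand how $\phi_X$ can fail to be birational when $p_g(X)$ is arbitrarily large; for surfaces see \cite{Xi}, \cite{Ri}, \cite{MP}, \cite{MPP}. In the most degenerate cases there is a fibration $f:X\to B$ over a curve whose general fibre $F$ has bounded invariants. This happens for canonical pencils on surfaces \cite{Be} and on Gorenstein minimal threefolds \cite{CH}, and for surfaces of high canonical degree \cite{Xi}. One then needs to know which canonical forms of $F$ extend to $X$.

For pluricanonical forms the answer is due to Chen and Jiang (see also \cite{CL}).

\begin{theorem}[\cite{CJ}]
Suppose that $F$ is of general type and belongs to a birationally bounded set. If ${\rm vol}(X)$ is large enough, then $H^0(mK_X)\to H^0(mK_F)$ is surjective for all $m\geq 2$.
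\end{theorem}

For $m=1$ this fails. If $F$ has an involution and $C$ is a hyperelliptic curve, then only the anti-invariant forms of $F$ extend to $(F\times C)/\m Z_2$. Here we show that every failure with large $p_g$ comes, as in this example, from a splitting of the rational Hodge structure of $F$. For $F$ of dimension $n$, denote by $T(F)$ the smallest sub-Hodge structure of $H^n(F,\m Q)$ whose complexification contains $H^{n,0}(F)$.

\begin{theorem}\label{main}
Given $n$ and $v$, there is a constant $C$ with the following property. Let $f:X\to B$ be a fibration of a smooth projective variety over a curve of genus $b$, whose general fibre $F$ is of general type, of dimension $n$ and volume $\leq v$.
\begin{description}
\item{{\rm (i)}} If $p_g(X)>C$, there is a non-zero rational sub-Hodge structure $T'\subset T(F)$ such that the image of $H^0(K_X)\to H^0(K_F)$ contains $(T')^{n,0}$.
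\item{{\rm (ii)}} Suppose that $T(F)$ is simple for very general $F$. If $p_g(X)>C$, then $H^0(K_X)\to H^0(K_F)$ is onto. If $p_g(X)>C(b+1)$, then $\phi_X$ also separates the smooth fibres, so it is birational if and only if $\phi_F$ is.
\item{{\rm (iii)}} In all cases $\dim T(X)\leq C(p_g(X)+1)$.
\end{description}
\end{theorem}

\begin{corollary}\label{threefold}
Let $X$ be a Gorenstein minimal threefold of general type whose canonical map is composed with a pencil, and let $F$ be a smooth model of the general member. If $p_g(X)$ is large enough, then $H^2(F,\m Q)$ has a sub-Hodge structure with $h^{2,0}=1$.
\end{corollary}

For comparison, Chen and Cui \cite{CC} have examples of canonical pencils with $p_g(F)$ as large as $19$.

Theorem \ref{main} follows from a result in Hodge theory. For a variation $\m V$ on an open subset of $B$, let $E(\m V)$ be its Hodge bundle on $B$ and let $s(\m V)$ be the number of points with non-trivial local monodromy (see Section 2). In the geometric case $E(\m V)=f_*\omega_{X/B}$.

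\begin{theorem}\label{hodge}
Let $\m V$ be a polarized integral variation of Hodge structure on a smooth quasi-projective variety $M$, and let $\varepsilon>0$. There is a constant $C$ with the following property. Let $B\dashrightarrow M$ be a map from a curve of genus $b$, let $\m V_B$ be the pullback of $\m V$, and let $Q$ be a quotient bundle of $E(\m V_B)$. Then there is a subvariation $\m U\subset\m V_B$, of discriminant at most $C$, such that $E(\m U^\perp)$ maps to zero in $Q$ and
$$s(\m U)\leq C\deg Q+\varepsilon b,\qquad \deg E(\m U)\leq C(\deg Q+b).$$
\end{theorem}

Thus, if $\m V_B$ is simple over $\m Q$ and $E=E(\m V_B)$ is non-zero, then for a suitable $C$
$$\mu_{\min}(E)\geq \frac1C\deg E-b.$$
Lower bounds of this kind for $f_*\omega_{X/B}^{m}$, $m\geq 2$, go back to Esnault and Viehweg \cite{EV}. For $m=1$ the term $b$ cannot be omitted from the bound on $\deg E(\m U)$. Indeed, in the examples of Catanese and Dettweiler \cite{CD} a flat summand of $E$ has a Galois conjugate which is not unitary, and this persists under base change. Positivity of the line bundle $\det E$ is studied in \cite{BBT} and \cite{BFMT}; the point here is to control every quotient of $E$.

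To prove Theorem \ref{hodge} we regard $\det Q$ as the pullback of a nef line bundle $L$ on a fixed variety. In general $L$ is not big. We show that, unless $\m V$ splits, its numerical dimension drops on every locus which produces local monodromy. This gives sections vanishing to high order on these loci, and we compare them with the Arakelov inequality. The idea of playing the bad fibres against such an inequality appears in the work of Hindry and Silverman \cite{HS} on small points (for abelian varieties see \cite{LY}, \cite{GG}). The passage from volumes to height inequalities is in the spirit of \cite{DGH}. Our constants are not effective, and we do not determine which canonical degrees occur for surfaces with unbounded $p_g$.

In the last section, which is independent of the others, we prove the conjecture of \cite{Ri} that the ball quotient with $\chi=13$ constructed there has canonical map of degree $3$.

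\bigskip
\noindent{\bf Notation}

The ground field is $\m C$. The curves $B$, $B'$ are smooth, connected and projective. A {\it variation} is a polarized variation of Hodge structure on a local system of free $\m Z$-modules, of weight $w$ and with $F^{w+1}=0$. Subvariations are saturated, $\m U^\perp$ is the orthogonal complement of $\m U$, and the discriminant of $\m U$ is the absolute value of the discriminant of its polarization. The extreme Harder--Narasimhan slopes of a bundle are denoted by $\mu_{\min}$ and $\mu_{\max}$.

\section{Basics on Hodge bundles}

We use the following facts from \cite{Gr}, \cite{Sc} and \cite{CKS}. Let $Z$ be a smooth projective variety, $D$ a simple normal crossing divisor with defining section $s_D$, and $\m V$ a variation on $Z\setminus D$ with Higgs field $\theta$. Assume that the local monodromies are unipotent, as is the case if $\m V/3\m V$ is constant.

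\begin{description}
\item{(a)} The $F^p$ extend to subbundles of Deligne's canonical extension, compatibly with pullback. The variation itself extends across the components of $D$ with trivial monodromy.
\item{(b)} The ratio between the Hodge metric and a smooth metric on the canonical extension is bounded above and below by powers of $-\log|s_D|$.
\item{(c)} Each $\det F^p$ has semipositive curvature. The curvature of $\lambda:=\bigotimes_p\det F^p$ vanishes exactly in the directions where $\theta$ does.
\item{(d)} If $N$ is the logarithm of the monodromy around a component $W$ of $D$, the Hodge norm of $N$ tends to $0$ uniformly as one approaches $W$. (By the Schwarz lemma, $e^N$ written in a Hodge frame approaches a compact group, whose only unipotent element is $1$.)
\item{(e)} The rational monodromy representation is semisimple, and its endomorphisms form a constant Hodge structure. The Lie algebra of the Zariski closure of the monodromy group is semisimple, and at each point it is a sub-Hodge structure of ${\rm End}(\m V_{\m Q})$ (see also \cite{An}).
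\item{(f)} If $Z$ is a curve of genus $b$, the Arakelov inequality \cite{JZ} gives $\deg\lambda\leq c\max\{0,\,2b-2+s(\m V)\}$, where $c$ depends only on the rank and the weight.
\end{description}

\begin{lemma}\label{mass}
Let $L$ be a line bundle on a smooth projective variety $Z$ of dimension $e$. Suppose that, outside a divisor $D$, it has a smooth metric with curvature form $\alpha\geq0$ and growth as in {\rm (b)}. Then $L$ is nef, and for all smooth closed real $(1,1)$-forms $\eta_j$
$$\int_{Z\setminus D}\alpha^i\wedge\eta_1\wedge\cdots\wedge\eta_{e-i}=L^i\cdot[\eta_1]\cdots[\eta_{e-i}].$$
\end{lemma}

\Proof
Write $\alpha=\alpha_0+dd^cu$ with $\alpha_0$ smooth and $u=O(\log(-\log|s_D|))$. Then $u$ extends to an $\alpha_0$-plurisubharmonic function with zero Lelong numbers, so $L$ is nef \cite{De1}. Let $\omega$ be a K\"ahler form and let $\omega'=\alpha_0+\omega+dd^cu_0$ be a K\"ahler form in the class $L+[\omega]$. For small $\delta>0$ the function $-(1-\delta\log|s_D|)^{1/2}$ is $\omega'$-plurisubharmonic with full Monge--Amp\`ere mass, and any less singular $\omega'$-plurisubharmonic function has full mass too \cite[\S\S1--2]{GZ}. This applies to $u-u_0$, hence
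$$\int_{Z\setminus D}(\alpha+\omega)^e=(L+[\omega])^e.$$
Since $\omega$ is arbitrary, the formula follows by polarization.\Qed

Now let $\m V$ be any variation on a dense open subset of $B$. The {\it Hodge bundle} $E(\m V)$ is the extension of $F^w$ inside the Deligne extension whose residues have eigenvalues in $(-1,0]$. For a subvariation $\m U$ we have $E(\m V)=E(\m U)\oplus E(\m U^\perp)$. If $\m V$ is the middle primitive cohomology of the fibres of $f:X\to B$, then $E(\m V)=f_*\omega_{X/B}$ by \cite[Theorem 2.6]{Ko}.

Let $\pi:B'\to B$ be the smallest Galois cover on which $\m V/3\m V$ is constant, and let $m$ be its degree. It is branched only at points with non-trivial local monodromy. Put $E=E(\m V)$, $E'=E(\pi^*\m V)$, $r={\rm rk}\,E$, and let $\lambda'$ be the bundle $\lambda$ of $\pi^*\m V$. Comparing residues gives $E'\subset\pi^*E\subset E'(R)$, where $R$ is the ramification divisor. From (c), (f) and the Hurwitz formula,
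\begin{equation}\label{arakelov}
\deg\lambda'\leq cm(2b+s(\m V)),\qquad \deg E\leq c(2b+s(\m V))+r\,s(\m V).
\end{equation}

\begin{lemma}\label{weights}
Let $Q$ be a quotient bundle of $E$ and let $Q'$ be the corresponding quotient bundle of $E'$. Let $n_0$ be the number of points of $B'$ whose stabilizer acts non-trivially on the fibre of $Q'$. Then $\deg Q'\geq0$ and $\deg Q'+n_0\leq m\deg Q$. In particular $E$ is nef.
\end{lemma}

\Proof
The bundle $F^w$ has semipositive curvature, hence so do its quotients, and $\deg Q'\geq0$ by Lemma \ref{mass}. The inclusion $Q'\subset\pi^*Q$ is equivariant, and stabilizers act trivially on the fibres of $\pi^*Q$. So it fails to be an isomorphism at each of the $n_0$ points.\Qed

\section{The loci which produce local monodromy}

In this section $Z$ is a smooth connected projective variety of dimension $e$ with an action, not necessarily faithful, of a finite group $G$. We are given an invariant simple normal crossing divisor $D$ and a $G$-equivariant variation $\m V$ on $Z^\circ=Z\setminus D$. We assume that the monodromy around each component of $D$ is unipotent and non-trivial. We are also given an equivariant quotient bundle $\mathcal Q$ of the extension of $F^w$ to $Z$.

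Let $\widetilde Z$ be the universal cover of $Z^\circ$ and let $H$ be the space of flat sections of $\m V_{\m Q}$ on $\widetilde Z$. The pairs formed by an element of $G$ and a lift of it to $\widetilde Z$ form a group $\Pi$. It is an extension of $G$ by $\pi_1(Z^\circ)$, and it acts on $H$. For $z\in\widetilde Z$, let
$$\ell(z)\subset F^w_z\subset H_{\m C}$$
be the orthogonal complement in $F^w_z$ of $\ker(F^w_z\to\mathcal Q_z)$ for the Hodge metric. The map $\ell$, from $\widetilde Z$ to a Grassmannian of $H_{\m C}$, is real analytic and $\Pi$-equivariant. We consider the following condition:
\begin{description}
\item{$(*)$} an element of $\Pi$ which fixes every vector of every $\ell(z)$ acts trivially on $H$.
\end{description}

\begin{lemma}\label{split}
If $(*)$ fails, there is a $G$-invariant subvariation $\m V'\subsetneq\m V$ whose complexification contains $\ell$.
\end{lemma}

\Proof
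The elements of $\Pi$ which fix all the $\ell(z)$ pointwise form a normal subgroup. Its space of invariants $H'$ is a proper subspace of $H$, and $H'_{\m C}$ contains every $\ell(z)$. By (e) the $\Pi$-module $H$ is semisimple, and $H'$ is a sum of isotypic components. So the projection onto $H'$ is a central idempotent of the algebra ${\rm End}_\Pi(H)$. This algebra is a Hodge structure by (e). The Deligne torus is connected and acts on it by algebra automorphisms, hence fixes the central idempotents. Therefore $H'$ is a sub-Hodge structure at every point.\Qed

Put $L=\det\mathcal Q$ and let $\alpha$ be the curvature form of its Hodge metric. Let $\sigma(v):\ker(F^w\to\mathcal Q)\to\ell$ be the second fundamental form in the direction of a $(1,0)$-vector $v$. Up to a positive constant, Griffiths' curvature formula gives
$$\alpha(v,\bar v)=\left\|\theta(v)|_\ell\right\|^2+\|\sigma(v)\|^2.$$
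On $F^w$ the flat connection is the sum of the Chern connection and $\theta$. Hence the derivative of $\ell$ along $v+\bar v$ is the map $\xi\mapsto\theta(v)\xi-\sigma(v)^*\xi$, whose two terms are orthogonal to each other and to $\ell$. Thus
\begin{equation}\label{null}
\ker d\ell=\ker\alpha.
\end{equation}

Let $\nu$ be the maximal rank of $\alpha$, and fix a very ample divisor $A$ with a K\"ahler form $\omega$ in its class. By Lemma \ref{mass}, $L$ is nef and $L^\nu\cdot A^{e-\nu}>0$.

We say that a subvariety $W\subset Z$ is {\it critical} if either
\begin{description}
\item{(1)} $W$ is a component of $D$, or
\item{(2)} $W\not\subset D$ is a connected component of the fixed locus of some $g\in G$ which acts trivially on $\mathcal Q|_W$ and non-trivially on $\m V|_{W\setminus D}$.
\end{description}
There are finitely many critical subvarieties, and they are smooth.

\begin{proposition}\label{drop}
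Assume $(*)$. If $W$ is critical of dimension $j$, then $L^i\cdot A^{j-i}\cdot W=0$ for $\nu\leq i\leq j$.
\end{proposition}

\Proof
For $i>\nu$ we have $\alpha^i=0$, and the result follows from Lemma \ref{mass}, applied to $Z$ in case (1) and to $W$ in case (2). So let $i=\nu\leq j$.

\medskip
{\it Case} (2). By Lemma \ref{mass} it suffices to show that $\alpha|_W$ has rank $<\nu$ everywhere. Suppose that it has rank $\nu$ at some point. Lift this point to $z\in\widetilde Z$, and lift $g$ to $\gamma\in\Pi$ fixing $z$. Then $\gamma$ fixes pointwise the local lift $\widetilde W$ of $W$ through $z$. For $y\in\widetilde W$ it acts trivially on $\ell(y)\cong\mathcal Q_y$.

By (\ref{null}), both $\ell$ and its restriction to $\widetilde W$ have constant real rank $2\nu$ near $z$. So every point near $z$ has the same image under $\ell$ as some point of $\widetilde W$. Hence $\gamma$ fixes $\ell(y)$ pointwise for all $y$ near $z$, and then for all $y\in\widetilde Z$ by analyticity. By $(*)$ it acts trivially on $H$, contrary to the choice of $g$.

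\medskip
{\it Case} (1). On a connected neighbourhood $U$ of $W$, the logarithm $N\neq0$ of the monodromy around $W$ is a single-valued flat section of ${\rm End}(\m V_{\m Q})|_{U\setminus D}$. This is because the local fundamental groups of $Z^\circ$ along $W$ are abelian. For $P\in{\rm End}(H_{\m C})$ put
$$\tau_z(P)=\sum_k\langle P\xi_k,\xi_k\rangle_z,$$
where $\{\xi_k\}$ is an orthonormal basis of $\ell(z)$ for the Hodge metric $\langle\ ,\ \rangle_z$. When one argument lies in $F^w$, the Hodge metric agrees with a flat Hermitian form. So $\tau_z(P)$ depends only on $P$ and on the subspace $\ell(z)$. We obtain a real analytic function $\psi(z)=\tau_z(N)$ on $U\setminus D$. By (\ref{null}) and (d),
\begin{equation}\label{integral}
d\psi\ \mbox{ vanishes on }\ker\alpha,\qquad \psi\to0\ \mbox{ uniformly along } W.
\end{equation}

We {\bf claim} that $\psi$ is not identically zero. Granting this, choose a smooth function $\rho:[0,\infty)\to[0,1]$ with compact support, equal to $1$ near $0$. For $\delta>0$ put
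$$\Theta_\delta=\rho(|\psi|^2/\delta)\,\alpha^\nu\wedge\omega^{e-\nu-1}.$$
This positive form on $U\setminus D$ has finite mass by Lemma \ref{mass}. It is closed, since (\ref{integral}) gives $d|\psi|^2\wedge\alpha^\nu=0$. By the Skoda--El Mir theorem \cite[III.2.3]{De2}, its extension by zero is a closed current on $U$.

Take a smooth metric on $\mathcal O_Z(W)$ for which the section defining $W$ has norm $1$ outside a compact subset of $U$, and let $\eta$ be its curvature form. By (\ref{integral}), $\rho(|\psi|^2/\delta)=1$ on a smaller neighbourhood of $W$. Let $\eta_\delta$ be constructed in the same way for this neighbourhood. Then $\eta-\eta_\delta$ is $dd^c$ of a smooth function with compact support in $U$. Using Lemma \ref{mass} we get
$$\int_{U\setminus D}\Theta_\delta\wedge\eta=\int_{U\setminus D}\Theta_\delta\wedge\eta_\delta
=\int_{Z^\circ}\alpha^\nu\wedge\omega^{e-\nu-1}\wedge\eta_\delta=L^\nu\cdot A^{e-\nu-1}\cdot W.$$
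The zero set of $\psi$ has measure zero, so the left-hand side tends to $0$ with $\delta$ by dominated convergence. This is the desired vanishing.

We now prove the claim. Suppose that $\psi\equiv0$, and regard $N$ as an element of ${\rm End}(H)$. By analyticity $\tau_z(N)=0$ for all $z\in\widetilde Z$. By equivariance, each $\tau_z$ then vanishes on the span $\mathfrak h$ of the conjugates of $N$ under $\pi_1(Z^\circ)$. This span is an ideal of the Lie algebra in (e). So it is semisimple and, the Deligne torus being connected, it is a sub-Hodge structure. Fix $z$ and write $\mathfrak h_{\m C}=\bigoplus_p\mathfrak h^{p,-p}$.

For $p>0$ the space $\mathfrak h^{p,-p}$ kills $F_z^w$. If $P\in\mathfrak h^{-p,p}$, its adjoint $P^*=\pm\overline P$ lies in $\mathfrak h^{p,-p}$, hence
$$0=\tau_z([P^*,P])=\sum_k\|P\xi_k\|^2.$$
Thus $\ell(z)$ is killed by the subalgebra $\mathfrak h_1$ generated by the $\mathfrak h^{p,-p}$, $p\neq0$. This subalgebra is an ideal defined over $\m R$, and the complementary ideal $\mathfrak h_2$ is contained in $\mathfrak h^{0,0}$. The component of $N$ in $\mathfrak h_2$ is nilpotent, because $\mathfrak h$ is semisimple. It is also skew-adjoint, being real of type $(0,0)$, so it is zero. Therefore $N$ kills $\ell(z)$ for every $z$, and $e^N\neq1$ contradicts $(*)$.\Qed

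\begin{proposition}\label{section}
Assume $(*)$. For every integer $t>0$ there are integers $k,l>0$ and a divisor in $|l(kL+A)|$ with multiplicity at least $lt$ along every critical subvariety.
\end{proposition}

\Proof
Since $kL+A$ is ample, $h^0(l(kL+A))$ is asymptotic to $l^e(kL+A)^e/e!$ as $l\to\infty$. Moreover $(kL+A)^e\geq k^\nu$.

Let $W$ be critical of dimension $j$. Then $j<e$ by Proposition \ref{drop}. The conormal bundle $\mathcal N^*$ of $W$ is a subsheaf of $\mathcal O_W(a_WA)^{\oplus(e-j)}$ for some $a_W>0$. So the number of conditions imposed by multiplicity $lt$ along $W$ is at most
$$\sum_{i<lt}h^0\left(W,{\rm Sym}^i\mathcal N^*\otimes\mathcal O(l(kL+A))\right)\leq(lt)^{e-j}\,h^0\big(W,l(kL+(1+a_Wt)A)\big).$$
The right-hand side is asymptotic to
$$l^e\,t^{e-j}\,\frac{(kL+(1+a_Wt)A)^j\cdot W}{j!}.$$
By Proposition \ref{drop}, the coefficient of $l^e$ is a polynomial in $k$ of degree $<\nu$. It suffices to take first $k$ and then $l$ large.\Qed

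\section{A bound for the Hodge bundle}

Here we prove Theorem \ref{hodge}. The second inequality follows from the first one and (\ref{arakelov}), applied to $\m U$.

A quotient $Q$ lifts $B\dashrightarrow M$ to one of the finitely many Grassmann bundles of quotients of $F^w$. Replacing $M$ by a component of this bundle, we may assume that $M$ is connected and that $Q$ is generically the pullback of a fixed algebraic quotient bundle $\mathcal Q_M$ of $F^w$. We argue by induction on $({\rm rk}\,\m V,\dim M)$, ordered lexicographically; the case of rank $0$ is trivial. It is enough to treat the curves whose generic point maps into some dense open subset of $M$, because the complement is a finite union of smooth varieties of smaller dimension.

Let $G$ be the monodromy group of $\m V/3\m V$ and let $M'\to M$ be the associated \'etale $G$-cover. Let $\Gamma$ be the group of automorphisms of the polarized lattice which are trivial modulo $3$. It acts freely on the period domain $\Omega$, and the period map $M'\to\Gamma\backslash\Omega$ is $G$-equivariant. By \cite[Theorem 1.1]{BBT}, this map factors uniquely as a dominant morphism to a quasi-projective variety $Y$ followed by a closed analytic immersion. By uniqueness $G$ acts algebraically on $Y$. The smooth locus of $Y$ carries an equivariant variation which pulls back to $\m V$, and $\mathcal Q_M$ defines an equivariant rational map from $M'$ to a Grassmann bundle of its $F^w$.

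Let $Z$ be an equivariant smooth projective model of the closure of the image. After blowing up, we may assume that the variation is defined outside a simple normal crossing divisor, and that the tautological quotient extends to a quotient bundle $\mathcal Q$ on $Z$. The local monodromies lie in $\Gamma$, so they are unipotent. Extending the variation across the components with trivial monodromy, we are in the situation of Section 3.

The divisor $L+\lambda$ is nef and big on $Z$. Indeed, at a general point the curvature of $\lambda$ vanishes only in the directions tangent to the Grassmannian fibres, and $\alpha$ is positive in those directions. So $(L+\lambda)^e>0$ by Lemma \ref{mass}. Fix an integer $a>0$ and an effective divisor $\Delta_0$ linearly equivalent to $a(L+\lambda)-A$.

Suppose first that $(*)$ fails. The subvariation given by Lemma \ref{split} defines, on a dense open subset of $M$, a subvariation $\m V'$ of smaller rank such that $F^w(\m V'^\perp)$ maps to zero in $\mathcal Q_M$. Then $Q$ is a quotient of $E(\m V'_B)$, and we conclude by induction.

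Suppose now that $(*)$ holds. We show that $\m U=\m V_B$ works. Choose an integer
$$t\geq ac\,|G|\max\{2,\,4/\varepsilon\}$$
and let $\Delta_1\in|l(kL+A)|$ be given by Proposition \ref{section}. Shrinking $M$, we may assume that $M'$ maps to the complement of $D\cup\Delta_0\cup\Delta_1$.

Let $\pi:B'\to B$ be the cover attached to $\m V_B$ in Section 2. Generically it is a component of the pullback of $M'\to M$. So its Galois group is a subgroup of $G$, of order $m\leq|G|$, and there is an equivariant morphism $h:B'\to Z$. By (a) we have $h^*\mathcal Q=Q'$ and $h^*\lambda=\lambda'$. Let $n_1$ be the number of points of $B'$ which map to a critical subvariety, and put $s=s(\m V_B)$. Pulling back $\Delta_1$ and $\Delta_0$, and using Lemma \ref{weights} and (\ref{arakelov}), we find
\begin{equation}\label{count}
t\,n_1\leq\deg h^*(kL+A)\leq(k+a)\deg Q'+a\deg\lambda'\leq m(k+a)\deg Q+acm(2b+s).
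\end{equation}

Let $x\in B$ have non-trivial local monodromy. Take $x'\in\pi^{-1}(x)$, let $g$ generate its stabilizer, and put $z=h(x')$. If $z\in D$, then $x'$ is counted by $n_1$. Otherwise the local monodromy group at $x$ is generated by the action of $g$ on $\m V_z$, so this action is non-trivial. Then either $g$ acts non-trivially on $\mathcal Q_z=Q'_{x'}$, or the component of the fixed locus of $g$ through $z$ is critical. Hence
$$s\leq n_0+n_1\leq m\deg Q+n_1.$$
By (\ref{count}) and the choice of $t$, this gives
$$s\leq|G|\left(1+\frac{k+a}{t}\right)\deg Q+\frac{\varepsilon b}{2}+\frac s2,$$
which is the first inequality of the theorem. Only finitely many lattices occur in the induction, so the discriminant of $\m U$ is bounded.\Qed

As a first consequence, every large gap in the slopes of $E$ is defined over $\m Q$.

\begin{corollary}
Given $\m V$ on $M$, there is a constant $C$ with the following property. If $E_1$ is a step of the Harder--Narasimhan filtration of $E=E(\m V_B)$ and
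$$\mu_{\min}(E_1)>C\big(\mu_{\max}(E/E_1)+b\big),$$
then $E_1$ is the Hodge bundle of a subvariation of $\m V_B$.
\end{corollary}

\Proof
Apply Theorem \ref{hodge} to $Q=E/E_1$, so that $E(\m U^\perp)\subset E_1$. Since $E(\m U)$ is nef, its slopes are at most $\deg E(\m U)$, which is smaller than $\mu_{\min}(E_1)$ for $C$ large. So the projection $E_1\to E(\m U)$ is zero.\Qed

\section{Canonical maps with large $p_g$}

Here we prove Theorem \ref{main}. Constants depend only on $n$ and $v$.

By \cite{HM} and \cite{Ta}, there is $k=k(n)$ such that $|kK_F|$ is birational. Its image has degree at most $k^nv$, so these images belong to finitely many Hilbert schemes. Stratify the loci of integral subschemes into finitely many smooth varieties $M$, over each of which the universal family has a simultaneous projective resolution. Choosing a basis for the $k$-canonical forms of the generic fibre, we get a map $B\dashrightarrow M$ to one of the strata. The variety $X$ is birational over $B$ to the pullback of the resolved family. Let $\m V$ be the primitive cohomology in degree $n$ of that family. Since $f_*\omega_{X/B}$, $T(F)$ and $T(X)$ are birational invariants, we may compute them with this model. So
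$$E:=E(\m V_B)=f_*\omega_{X/B},\qquad H^0(K_X)=H^0(E\otimes K_B).$$
The rank $r=p_g(F)$ is bounded, and we may assume $r>0$. For any nef bundle $E_0$ of rank $r_0$ we have $h^0(E_0^*)\leq r_0$, hence
\begin{equation}\label{rr}
\deg E_0+r_0(b-1)\leq h^0(E_0\otimes K_B)\leq\deg E_0+r_0b.
\end{equation}

\noindent{\bf Proof of (i):}
Let $V\subset E$ be the subbundle such that $V\otimes K_B$ is generically generated by $H^0(E\otimes K_B)$. Its general fibre is the image of the restriction map. If $V=E$, take $T'=T(F)$. So suppose that $r':={\rm rk}\,V<r$.

We first bound $b$, as in \cite[p.~476]{Xi}. Let $V^+$ be the part of the Harder--Narasimhan filtration of $V$ with positive slopes. Then $h^1(V^+\otimes K_B)=0$. A semistable bundle with slope in $[0,2b-2]$ satisfies Clifford's inequality $h^0\leq\frac12\deg+\,{\rm rk}$ \cite[Theorem 2.1]{BGN}, so $h^0((V/V^+)\otimes K_B)\leq b\,{\rm rk}(V/V^+)$. Therefore
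$$\deg E+r(b-1)\leq p_g(X)=h^0(V\otimes K_B)\leq\deg V^++r'b.$$
For $Q=E/V^+$ this reads $\deg Q+(r-r')(b-1)\leq r'$. As $\deg Q\geq0$, we obtain $b\leq r$ and $\deg Q\leq r$.

Theorem \ref{hodge} now gives a subvariation $\m U$ with $E(\m U^\perp)\subset V^+$ and $\deg E(\m U)$ bounded. By (\ref{rr}), $h^0(E(\m U)\otimes K_B)$ is bounded. So $E(\m U^\perp)\neq0$ if $p_g(X)$ is large, and we take for $T'$ the intersection of $T(F)$ with the fibre of $\m U^\perp_{\m Q}$.\Qed

\noindent{\bf Proof of (ii):}
The first assertion follows from (i). For the second, apply Theorem \ref{hodge} to the last Harder--Narasimhan quotient of $E$. Then $E(\m U)\neq0$, and simplicity forces $E(\m U)=E$. From (\ref{rr}),
$$p_g(X)\leq\deg E+rb\leq C_1(r\mu_{\min}(E)+b)+rb$$
for a constant $C_1$. Hence $\mu_{\min}(E)>2$ if $p_g(X)>C(b+1)$ with $C$ large. In that case $H^1(E\otimes K_B(-x-y))=0$ for all $x,y\in B$. So $H^0(K_X)$ maps onto $H^0(K_{F_1})\oplus H^0(K_{F_2})$ for any two distinct smooth fibres.\Qed

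\noindent{\bf Proof of (iii):}
Apply Theorem \ref{hodge} with $Q=E$ and $\varepsilon=1$. Then $E(\m U^\perp)=0$ and $s(\m U)\leq C_1\deg E+b$. By \cite{Zu}, the Leray spectral sequence of the smooth part of the fibration is compatible with Hodge structures. The summands of the local systems which have $F^n=0$ contribute nothing to $F^{n+1}$, so $T(X)$ embeds in $H^1(B,j_*\m U_{\m Q})$. Here $j$ is the inclusion of the domain of $\m U$ in $B$. This space has dimension at most $(2b+s(\m U))\,{\rm rk}\,\m U$. Finally $\deg E+b\leq p_g(X)+r$ by (\ref{rr}).\Qed

\noindent{\bf Proof of Corollary \ref{threefold}:}
The invariants of $F$ are bounded by \cite[Theorem 1.1]{CH}. On a smooth model of $X$ the pencil is a fibration. Its fibres are contracted by the canonical map, so the image of $H^0(K_X)\to H^0(K_F)$ has dimension $1$. By the minimality of $T(F)$, the Hodge structure $T'$ given by Theorem \ref{main} has $h^{2,0}\geq1$. Hence $h^{2,0}(T')=1$.\Qed

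\begin{remark}
In {\rm (ii)}, simplicity is used only to exclude Hodge sublattices of bounded discriminant which split $H^{n,0}(F)$ non-trivially. By \cite{CDK}, the points of $M$ where such a sublattice exists form a Zariski closed set. So the conclusion holds for all fibrations whose general fibre lies outside this closed set.
\end{remark}

\section{A ball quotient with canonical map of degree $3$}

We recall the construction in \cite[\S4]{Ri}. A quotient of a fake projective plane by $\m Z_3$ has an \'etale $\m Z_{13}$-cover $Y$. The surface $Y$ has only ordinary cusps, $K_Y$ is ample, $K_Y^2=39$ and $p_g(Y)=12$. There is a triple cover $S\to Y$, branched at the cusps, where $S$ is a smooth ball quotient with $\chi=13$ and $q=0$. Rito shows that $\phi_S$ factors through $Y$, and that either $\deg\phi_S=3$, or $\deg\phi_S=9$ and the image $\Sigma$ is a rational surface. He conjectures that the first case holds.

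\begin{proposition}
The canonical map of $S$ has degree $3$ onto a surface of general type.
\end{proposition}

\Proof
Suppose not. Then $\phi_Y$ has degree $3$ onto the rational surface $\Sigma\subset\m P^{11}$. Resolve equivariantly the cusps of $Y$ and then the base points of the canonical system, and let $|J|$ be the resulting free system. The action of $\m Z_{13}$ is still free and $|J|$ has an invariant member, so $13$ divides $J^2$. Since
$$30\leq3\deg\Sigma=J^2\leq K_Y^2=39,$$
we have $J^2=K_Y^2$. By the Hodge index theorem $|K_Y|$ has no fixed part, and then it has no base points. So $\phi_Y$ induces a finite equivariant morphism of degree $3$ onto the normalization $\Sigma'$ of $\Sigma$.

The holomorphic Lefschetz formula, applied to an equivariant resolution of the rational surface $\Sigma'$, shows that $\m Z_{13}$ fixes a point of $\Sigma'$. The fibre over this point has at most $3$ elements, so they are fixed too. This contradicts the freeness of the action on $Y$.\Qed

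\end{document}
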